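\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\cx}{{\cal X}}
\newcommand{\bI}{{\bf I}}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]

\begin{document}

\title{A short proof of steady-state asymptotic independence\\ under cancel-on-completion redundancy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $n$ parallel servers fed by multi-component jobs. A job of class $j$ places components on $d_j$ randomly chosen servers, and is withdrawn from all of them once $k_j$ components are finished. Stolyar proved that, as $n\to\infty$, the stationary workloads become independent at every load below $1$, provided that the mean-field fixed points satisfy a uniqueness condition and the component sizes have finite second moments and are suitably non-degenerate.

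We give a short self-contained proof of this theorem. The stationary distribution is squeezed directly between two solutions of a functional differential equation; mean-field limit trajectories are never constructed. The argument does not need the uniqueness condition, the second moments or the additional non-degeneracy. The conclusion thus holds for all non-trivial exchangeable component size distributions with finite means, which answers a question left open by Stolyar.
\end{abstract}

\section{Introduction}

We consider the parallel server system with cancel-on-completion (c.o.c.) redundancy of \cite{St2021}. Jobs arrive to $n$ unit-rate servers at rate $\lambda^n n$. Each job sends components to several randomly chosen servers. When a prescribed number of these components are finished, the others are canceled. How much work a job actually brings depends on the state it finds, so neither the system load nor the stability threshold can be read off the parameters.

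Let $n\to\infty$ and $\lambda^n\to\lambda$. The property of interest is {\bf steady-state asymptotic independence (SSAI)}: the stationary workloads of finitely many given servers become independent in the limit. One says that it holds {\bf for the full range of loads (SSAI-FRL)} if it holds for all $\lambda$ below a threshold $\bar\lambda$, and the limiting load tends to $1$ as $\lambda\uparrow\bar\lambda$.

The main theorem of \cite{St2021} (Theorem 5.3 there; we use the numbering of the arXiv version) derives SSAI-FRL from a uniqueness condition on mean-field fixed points, finite second moments, and an additional non-degeneracy assumption. The uniqueness condition is then verified for i.i.d.\ component sizes with increasing hazard rate (IHR). Whether SSAI-FRL can ever fail is posed there as an open problem.

The contributions of this paper are the following.
\begin{itemize}
\item We prove all conclusions of that theorem by a much shorter argument, which uses no result of \cite{St2021}.
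\item The argument needs none of the three extra hypotheses (Theorem~\ref{thm-main}). It therefore also covers the IHR theorem of \cite{St2021}, and shows that SSAI-FRL always holds in this model.
\end{itemize}

SSAI has often been assumed in performance studies of redundancy, e.g.\ \cite{Gardner2017,HBV2019}. Shneer and Stolyar \cite{SnSt} proved it for work-conserving systems, which include c.o.c.\ with i.i.d.\ exponential components. Besides \cite{St2021}, the work closest to ours is its sequel \cite{St2025}, which treats particle systems with a boundary on either side, on both, or on neither. For the queueing model, under second moment and non-degeneracy assumptions, \cite{St2025} obtains SSAI up to a threshold at which the load tends to some $\bar\rho\le 1$. The equality $\bar\rho=1$ is obtained there under a further condition.

\subsection{Discussion of the proof}

The proof in \cite{St2021} goes through the stability of each finite system at all loads below $1$, a uniform moment bound for centered workloads, the construction of mean-field limits, the equivalence of three notions of a fixed point, and an analysis of invariant measures of the limiting dynamics. We neither use nor reprove these results, several of which are of interest in their own right. Our proof has two parts.

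The first part is deterministic. We solve the fixed-point equation forward from a trial value $r$ of the load. For small $r$ the solution hits zero, and for large $r$ it has a positive limit. Sliding one solution against another shows that the two cases are separated by a single value $\rho(\lambda)$.

The second part shows that solutions of the first kind bound the stationary state from below, and solutions of the second kind bound it from above. A solution for a slightly different arrival rate, shifted at constant speed, is a barrier for the $n$-server process on finite time intervals. This gives the lower bound at once. The upper bound needs, in addition, one drift estimate for the total workload of the most loaded servers.

Several ingredients are borrowed. The fixed-point equation appears in \cite{HBV2019,St2021}. From \cite{St2021} we also take the use of a shifted solution with a positive limit as an upper barrier, the idea of following a high quantile, and the exchange of arrival rate for speed. The sliding method is that of Berestycki and Nirenberg \cite{BN}, and treating the tail separately from a compact region is familiar from the theory of bistable fronts \cite{FM}. Lemma~\ref{lem-loynes} is Loynes' construction \cite{Loynes}. Formula \eqref{eq-cvar} is the variational formula for conditional value-at-risk \cite{RU}.

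\subsection{Paper layout}

Sections~\ref{sec-notation} and \ref{sec-model} fix the notation and the model, and Section~\ref{sec-result} states the theorem. Section~\ref{sec-basic} collects elementary properties of the model. The two parts of the proof occupy Sections~\ref{sec-fde} and \ref{sec-bounds}, and are combined in Section~\ref{sec-proof}.

\section{Basic notation and terminology}
\label{sec-notation}

Let $\tilde\cx$ be the set of non-increasing right-continuous functions $x=(x_w,~w\in\R)$ with values in $[0,1]$, and let $\cx$ consist of those equal to $1$ on $(-\infty,0)$. We regard $x\in\cx$ as the tail function of a distribution on $[0,\infty]$, and give $\cx$ the topology of weak convergence. Write $x_\infty=\lim_{w\to\infty}x_w$, and call $x\in\cx$ {\em proper} if $x_\infty=0$. The element $x^{**}\equiv 1$ has all its mass at infinity.

The shift of $x$ by $a\in\R$ is $(\sigma_a x)_w=x_{w-a}$. Inequalities between functions or vectors are pointwise. We write $\wedge$ and $\vee$ for minimum and maximum, $u^+=u\vee 0$, and $\Rightarrow$ for convergence in distribution.

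\section{Model and asymptotic regime}
\label{sec-model}

\subsection{Model}

Jobs arrive in a Poisson stream of rate $\lambda^n n$. A job belongs to class $j$, from a finite set, with probability $\pi^n_j$. Class $j$ is described by integers $1\le k_j\le d_j$ and an exchangeable random vector of component sizes $(\xi^{(j)}_1,\ldots,\xi^{(j)}_{d_j})\ge 0$, drawn afresh for each job. Put $\bar d=\max_j d_j$. We omit $j$ when no confusion can arise.

A job samples $d$ distinct servers uniformly and queues one component at each. Service is first-come-first-served, and the job leaves when $k$ of its components are finished. Thus, if the sampled servers have workloads $W_1,\ldots,W_d$, their new workloads are
\begin{equation}
\label{eq-update}
W_i\vee\big((W_i+\xi_i)\wedge\tau\big),\qquad \tau=\mbox{the $k$-th smallest of } W_1+\xi_1,\ldots,W_d+\xi_d .
\end{equation}
Between arrivals, each positive workload decreases at rate $1$.

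\subsection{Asymptotic regime}

We let $n\to\infty$ with $\lambda^n\to\lambda\ge 0$ and $\pi^n_j\to\pi_j$, keeping the other parameters fixed. Let $\zeta^{(j)}$ be the $k_j$-th smallest component size of a class $j$ job. We make only the two standing assumptions of \cite{St2021}.

\begin{assumption}
\label{as-mean}
$\E\xi^{(j)}_1<\infty$ for every $j$.
\end{assumption}

\begin{assumption}
\label{as-nontriv}
$\pr\{\zeta^{(j)}>0\}>0$ for some $j$ with $\pi_j>0$.
\end{assumption}

(The requirement $\pi_j>0$ is implicit in \cite{St2021}. Without it, a system with $\pi^n=\pi$ would never leave the empty state.)

Let $W^n(t)=(W^n_1(t),\ldots,W^n_n(t))$ be the workloads at time $t$, and define $x^n(t)\in\cx$ by
$$
x^n_w(t)=\frac1n\sum_i \bI\{W^n_i(t)>w\}.
$$
The system is {\em stable} if it empties almost surely from every state and the mean return time to the empty state is finite. A stable system is regenerative and converges in distribution to its unique stationary state, denoted $W^n(\infty)$ or $x^n(\infty)$. For an unstable system we set, as in \cite{St2021}, $W^n(\infty)=(\infty,\ldots,\infty)$ and $x^n(\infty)=x^{**}$.

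\section{Main result}
\label{sec-result}

\begin{thm}
\label{thm-main}
Under Assumptions~\ref{as-mean} and \ref{as-nontriv} there is $\bar\lambda\in(0,\infty)$ with the following properties.

(i) If $\lambda<\bar\lambda$, the system is stable for all large $n$, and $x^n(\infty)\Rightarrow x^{*,\lambda}$ for a (necessarily unique) proper deterministic $x^{*,\lambda}\in\cx$. The limit does not depend on the sequences $\lambda^n\to\lambda$ and $\pi^n\to\pi$.

(ii) On $[0,\bar\lambda)$, the element $x^{*,\lambda}$ is continuous in $\lambda$, and $x^{*,\lambda}_w$ is strictly increasing in $\lambda$ for every $w\ge0$. The load $\rho(\lambda)=x^{*,\lambda}_0$ is a continuous increasing bijection of $[0,\bar\lambda)$ onto $[0,1)$, and $x^{*,\lambda}\to x^{**}$ as $\lambda\uparrow\bar\lambda$.

(iii) If $\lambda\ge\bar\lambda$, then $x^n(\infty)\Rightarrow x^{**}$.

(iv) For each fixed $m$, the vector $(W^n_1(\infty),\ldots,W^n_m(\infty))$ converges in distribution to $m$ i.i.d.\ variables with tail function $x^{*,\lambda}$ if $\lambda<\bar\lambda$, and to $(\infty,\ldots,\infty)$ if $\lambda\ge\bar\lambda$.
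\end{thm}

This is Theorem 5.3 of \cite{St2021} with its Assumptions 5.1 and 5.2 and its Condition 12.1 removed. The proof is completed in Section~\ref{sec-proof}.

\section{Monotonicity and level-crossing properties}
\label{sec-basic}

\subsection{The process started from the empty state}

Fix $n$ and extend the arrival stream to negative times. Let $V(t)$ be the workload vector at time $0$ of the system that was empty at time $-t$. It is distributed as $W^n(t)$ started from the empty state.

\begin{lem}
\label{lem-loynes}
$V(t)$ is non-decreasing in $t$. Whether or not the system is stable, its limit $V(\infty)$ is distributed as $W^n(\infty)$.
\end{lem}

{\em Proof.} The map \eqref{eq-update} is monotone in the workloads, so $V(t)$ is non-decreasing. During $[-s,0]$ a workload changes by at most $s$ plus the total size of the arriving components. Hence the event $\{V_i(\infty)<\infty\}$ is determined by the arrivals before $-s$, for every $s$. By Kolmogorov's zero-one law and symmetry, either all $V_i(\infty)$ are a.s.\ infinite or all are a.s.\ finite. In the first case the system is not stable.

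It remains to show that the system is stable in the second case. The map \eqref{eq-update} commutes with adding a constant to all workloads. So, if the initial workloads are at most $M$, then $W^n(t)$ is stochastically dominated by $V(\infty)+(M,\ldots,M)$ for all $t$. Thus the laws of $W^n(t)$ are tight, and a.s.\ some bounded set is visited at infinitely many integer times. From a state with all workloads at most $C$, the system is empty $C$ time units later with probability at least $e^{-\lambda^n nC}$. It follows that the system empties a.s., and that $\liminf_t\pr\{W^n(t)=0\}>0$. By the renewal theorem, the mean return time is finite. $\Box$

\subsection{The up-crossing rate}

For a function $f$ of the job class and the component sizes, put
$$
\av{f}=\sum_j\pi_jd_j\,\E f(j,\xi^{(j)}_1,\ldots,\xi^{(j)}_{d_j}).
$$
Inside the brackets we abbreviate $\xi_1$ to $\xi$. Note that $\av{1}\le\bar d$ and $0<\av{\xi}<\infty$.

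Given the class, the sizes and $x\in\tilde\cx$, take $d-1$ independent events with probabilities $x_{w-\xi_2},\ldots,x_{w-\xi_d}$. Let $p_w(x)$ be the probability that at least $d-k$ of them occur. It is non-decreasing in $x$ and positive if $x>0$ everywhere. It is non-increasing in $w$, with limit $p_\infty(x)$. By coupling,
\begin{equation}
\label{eq-p}
p_w(x)-p_w(y)\le\sum_{l=2}^d (x_{w-\xi_l}-y_{w-\xi_l})^+ .
\end{equation}
Define
$$
h_w(x)=\av{(x_{w-\xi}-x_w)\,p_w(x)}\in[0,\bar d],\qquad\mbox{so that}\quad h_w(\sigma_ax)=h_{w-a}(x).
$$
In \eqref{eq-update}, the first server moves from $[0,w]$ into $(w,\infty)$ exactly when $w-\xi_1<W_1\le w$ and at least $d-k$ of the other servers have $W_l>w-\xi_l$. So, for proper $x$, $h_w(x)$ is the mean number of up-crossings of level $w$ caused by one job whose servers have i.i.d.\ workloads with tail function $x$.

We need two estimates. First, for $x,y\in\tilde\cx$ and $D=x-y$,
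\begin{align}
h_w(x)-h_w(y)&=\av{(D_{w-\xi}-D_w)\,p_w(x)}+\av{(y_{w-\xi}-y_w)(p_w(x)-p_w(y))} \label{eq-diff}\\
&\le \bar d\,(-D_w)^+ +\Big\langle\sum_{l=1}^d D^+_{w-\xi_l}\Big\rangle . \label{eq-onesided}
\end{align}
In particular,
\begin{equation}
\label{eq-touch}
x\le y \mbox{ and } x_w=y_w \quad\mbox{imply}\quad h_w(x)\le h_w(y).
\end{equation}
Second, let $f\ge0$ be bounded and measurable, let $q\ge0$ be non-increasing, and let $s\ge0$, $R\ge w$. Substituting $v+s$ for $v$ in the first term below gives
\begin{equation}
\label{eq-parts}
\int_w^R(f_{v-s}-f_v)\,q_v\,dv\le q_w\int_{w-s}^w f_v\,dv .
\end{equation}
With $f=x$ and $q=p(x)$ this yields
\begin{equation}
\label{eq-tail}
\int_w^\infty h_v(x)\,dv\le\av{\xi\,x_{w-\xi}\,p_w(x)} .
\end{equation}

Finally, let $nH^n_w(x)$ be the rate of up-crossings of level $w\ge0$ in the $n$-server system in state $x$. Given the first sampled server, the others can be coupled with an i.i.d.\ uniform sample so that the two differ with probability at most $\bar d^2/n$. Since $\lambda^n\pi^n_j\to\lambda\pi_j$, we get
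$$
|H^n_w(x)-\lambda h_w(x)|\le\delta_n\sum_j\E\big(x_{w-\xi^{(j)}_1}-x_w\big),
$$
where $\delta_n\to0$ does not depend on $x$ or $w$. As $\int_0^\infty(x_{w-s}-x_w)\,dw\le s$, there are constants $\epsilon_n\to0$ such that, in every state $x$,
\begin{equation}
\label{eq-approx}
\sup_{w\ge0}|H^n_w(x)-\lambda h_w(x)|\le\epsilon_n,\qquad \int_0^\infty|H^n_w(x)-\lambda h_w(x)|\,dw\le\epsilon_n .
\end{equation}

\section{Fixed points as solutions of a functional differential equation}
\label{sec-fde}

This section is deterministic. Balancing down-crossings and up-crossings suggests the equation $-x'_w=\lambda h_w(x)$. We solve it from $x_0=r\in[0,1]$ and stop the solution if it hits zero. That is, we look for $x\in\cx$ such that
\begin{equation}
\label{eq-fde}
x_w=\Big(r-\lambda\int_0^w h_v(x)\,dv\Big)^+,\qquad w\ge0 .
\end{equation}

By \eqref{eq-onesided}, $|h_v(x)-h_v(y)|\le2\bar d^2\sup_{0\le u\le v}|x_u-y_u|$ for $x,y\in\cx$. Fix $\lambda_0>0$, and consider the elements of $\cx$ that are continuous on $[0,\infty)$, with the complete metric $\sup_{w\ge0}e^{-4\lambda_0\bar d^2w}|x_w-y_w|$. For $\lambda\le\lambda_0$, the right-hand side of \eqref{eq-fde} is a $\frac12$-contraction of this space, and it depends continuously on $(r,\lambda)$. Hence \eqref{eq-fde} has a unique solution $X^{r,\lambda}$, which is {\em continuous in $(r,\lambda)$}, locally uniformly in $w$. Clearly $X^{1,\lambda}=x^{**}$.

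For $x=X^{r,\lambda}$ put
$$
\Delta(r,\lambda)=r-\lambda\int_0^\infty h_v(x)\,dv .
$$
Then $x_\infty=\Delta^+$, and $x$ has bounded support if $\Delta<0$. On $[0,\infty)$ the function $x$ is Lipschitz, and
\begin{equation}
\label{eq-deriv}
-x'_w\le\lambda h_w(x)\ \mbox{ a.e., with equality if }\Delta\ge0 .
\end{equation}

\subsection{Basic properties of solutions}

\begin{lem}
\label{lem-sol}
Let $r\in[0,1)$, $\lambda\ge0$ and $x=X^{r,\lambda}$.

(i) If $\Delta(r,\lambda)\ge0$, then $\lambda\av{\xi\,p_\infty(x)}<1$.

(ii) If $\Delta(r,\lambda)\ge0$ and $\lambda>0$, then $x>0$ everywhere.

(iii) If $\Delta(r,\lambda)=0$, then $r\ge\gamma\lambda$, where $\gamma=\sum_j\pi_j\E\zeta^{(j)}>0$.

(iv) The sets $\{\Delta<0\}$ and $\{\Delta>0\}$ are open in $[0,1)\times[0,\infty)$.
\end{lem}

{\em Proof.} (i) Since $p_v(x)\ge p_\infty(x)$ and $\int_0^\infty(x_{v-\xi}-x_v)\,dv=\xi(1-x_\infty)$,
$$
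1-x_\infty>r-x_\infty=\lambda\int_0^\infty h_v(x)\,dv\ge(1-x_\infty)\,\lambda\av{\xi\,p_\infty(x)} .
$$

(ii) Suppose $x$ has a first zero $R\ge0$, so that $r\le\lambda\int_0^Rh_v(x)\,dv$. Place a job on servers with i.i.d.\ workloads drawn from $x$. For small $\epsilon>0$, with positive probability all these workloads lie in $(R-\epsilon,R]$ and $\zeta>\epsilon$. Then $\tau>R$, and some server jumps to $\tau$. Hence $\int_R^\infty h_v(x)\,dv>0$ and $\Delta<0$, a contradiction.

(iii) Here $x$ is proper, and $\int_0^\infty h_v(x)\,dv$ is the mean work added by such a job. At least $k$ components are served in full, and one of them has size at least $\zeta$.

(iv) The function $\Delta$ is the infimum over $w$ of the continuous functions $r-\lambda\int_0^wh_v(X^{r,\lambda})\,dv$, so $\{\Delta<0\}$ is open. Next, if $\Delta\le0$, then \eqref{eq-fde} and \eqref{eq-tail} give
$$
x_w\le\lambda\av{\xi\,x_{w-\xi}\,p_w(x)},\qquad w\ge0 .
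$$
By dominated convergence, this inequality persists on the closure of $\{\Delta\le0\}$. Letting $w\to\infty$ there, we get $x_\infty\le\lambda\av{\xi\,p_\infty(x)}x_\infty$. By (i), this is impossible if $\Delta>0$. So $\{\Delta\le0\}$ is closed. $\Box$

\subsection{Comparison of solutions}

The next lemma takes the place of the uniqueness condition of \cite{St2021}.

\begin{lem}
\label{lem-compare}
Let $r,r'\in[0,1)$, $0\le\lambda\le\lambda'$ and $\lambda'>0$. Suppose that $\Delta(r,\lambda)\le0\le\Delta(r',\lambda')$. Then $X^{r,\lambda}\le X^{r',\lambda'}$. If $\lambda<\lambda'$, the inequality is strict at every $w\ge0$.
\end{lem}

{\em Proof.} Write $x=X^{r,\lambda}$ and $y=X^{r',\lambda'}$. Then $x_\infty=0$, so $p_\infty(x)\le p_\infty(y)$. By Lemma~\ref{lem-sol}(i) applied to $y$, and dominated convergence, we can fix $K\ge0$ such that
$$
\theta=\lambda\av{\xi\,p_K(x)+\bar d\,\xi\,x_{K-\xi}}<1 .
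$$
By Lemma~\ref{lem-sol}(ii), $y>0$. So the continuous function $a\mapsto\max_{0\le s\le K}(x_{a+s}-y_s)$ is negative for large $a$. Let $a\ge0$ be the first point at which it is non-positive, and put $z=\sigma_ay$. Then $x\le z$ on $(-\infty,a+K]$. If $a>0$, then $x$ and $z$ agree at some point of $[a,\infty)$. Also, $-z'=\lambda'h(z)$ a.e.\ on $[a,\infty)$.

\medskip
{\em Step 1: $x\le z$ everywhere.} Let $u=x\wedge z$, $D=x-u$ and $m=\sup_wD_w$. For a.e.\ $v>a+K$,
$$
-D'_v\le\lambda\big(h_v(x)-h_v(u)\big).
$$
Indeed, where $D_v>0$, this follows from \eqref{eq-deriv} and $h_v(u)\le h_v(z)$. Where $D_v=0$, it follows from $D'_v=0$ (a.e.) and $h_v(u)\le h_v(x)$. Both inequalities for $h$ are instances of \eqref{eq-touch}.

Integrate over $[w,\infty)$, where $w\ge a+K$, and use $D_\infty=0$ and \eqref{eq-diff}. By \eqref{eq-parts}, the first term of \eqref{eq-diff} contributes at most $m\av{\xi\,p_w(x)}$. By \eqref{eq-p}, the second contributes at most
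$$
m\bar d\av{\int_w^\infty(u_{v-\xi}-u_v)\,dv}\le m\bar d\av{\xi\,x_{w-\xi}} .
$$
Thus $D_w\le\theta m$ for $w\ge a+K$, while $D_w=0$ for smaller $w$. Hence $m=0$.

\medskip
{\em Step 2: if $x$ and $z$ agree at some point of $[a,\infty)$, then $\lambda=\lambda'$ and $a=0$.} Let $G=z-x\ge0$, and let $w_0$ be its first zero in $[a,\infty)$. By \eqref{eq-deriv}, \eqref{eq-diff} and $p_w(x)\le p_w(z)$, for a.e.\ $w\ge a$,
\begin{equation}
\label{eq-gap}
G'_w\le\lambda\bar d\,G_w-\lambda\av{G_{w-\xi}\,p_w(x)}-(\lambda'-\lambda)h_w(z).
\end{equation}
By Gronwall's inequality, $G=0$ on $[w_0,\infty)$. So the last two terms of \eqref{eq-gap} vanish a.e.\ on that half-line. Moreover $z_\infty=x_\infty=0$, and $x>0$ everywhere because $z>0$.

Since $\lambda'\int_{w_0}^\infty h_w(z)\,dw=z_{w_0}>0$, we must have $\lambda=\lambda'>0$. Since $p_w(x)>0$, we then have $\av{\int_{w_0}^\infty G_{w-\xi}\,dw}=0$. If $a>0$, then $w_0>0$ and $G>0$ on $[0,w_0)$; on $[0,a)$ this is because $z=1>r$. The last integral is then positive whenever $\xi>0$, a contradiction. So $a=0$.

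\medskip
Step 2 rules out $a>0$. Thus $z=y$, and the two steps give the two claims. $\Box$

\subsection{The load as a function of the arrival rate}

Define
$$
\rho(\lambda)=\sup\{r\in[0,1):\Delta(r,\lambda)\le0\},\qquad x^{*,\lambda}=X^{\rho(\lambda),\lambda},\qquad\lambda\ge0 .
$$
The set in the supremum contains $0$.

\begin{lem}
\label{lem-rho}
(i) For $r\in[0,1)$, $\Delta(r,\lambda)$ has the same sign as $r-\rho(\lambda)$.

(ii) Both $\rho(\lambda)$ and $x^{*,\lambda}$ are continuous in $\lambda\in[0,\infty)$, and $\rho(0)=0$.

(iii) There is $\bar\lambda\in(0,\infty)$ such that $x^{*,\lambda}=x^{**}$ for $\lambda\ge\bar\lambda$. On $[0,\bar\lambda)$, $x^{*,\lambda}$ is proper, $\rho(\lambda)<1$, and $x^{*,\lambda}_w$ is strictly increasing in $\lambda$ for every $w\ge0$.
\end{lem}

{\em Proof.} (i) For $\lambda=0$ this is clear, as $\Delta(r,0)=r$. For $\lambda>0$, Lemma~\ref{lem-compare} shows that $\Delta(r,\lambda)\le0\le\Delta(r',\lambda)$ forces $r\le r'$. So $\Delta<0$ for $r<\rho(\lambda)$, and by definition $\Delta>0$ for $r>\rho(\lambda)$. If $\rho(\lambda)<1$, Lemma~\ref{lem-sol}(iv) excludes both strict signs at $r=\rho(\lambda)$.

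(ii) By (i) and Lemma~\ref{lem-sol}(iv), the sets $\{\lambda:\rho(\lambda)>r\}$ and $\{\lambda:\rho(\lambda)<r\}$ are open for each $r\in[0,1)$. So $\rho(\lambda)$ is continuous, and then so is $x^{*,\lambda}$.

(iii) Let $\lambda<\lambda'$ and $\rho(\lambda')<1$. By (i) and Lemma~\ref{lem-compare}, $X^{r,\lambda}<x^{*,\lambda'}$ on $[0,\infty)$ for every $r\le\rho(\lambda)$ with $r<1$. Hence $\rho(\lambda)\le\rho(\lambda')<1$, and we may take $r=\rho(\lambda)$. This gives the strict monotonicity. Together with (ii), it shows that $\{\lambda:\rho(\lambda)<1\}$ is an interval $[0,\bar\lambda)$ with $\bar\lambda>0$. On this interval $\Delta(\rho(\lambda),\lambda)=0$, so $x^{*,\lambda}$ is proper, and $\bar\lambda\le1/\gamma$ by Lemma~\ref{lem-sol}(iii). $\Box$

\section{Bounds on the stationary distributions}
\label{sec-bounds}

We return to the sequence of systems with $\lambda^n\to\lambda$. Throughout this section $r\in[0,1)$ and $\lambda'>0$ are fixed, and
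$$
y=X^{r,\lambda'},\qquad c=1-\lambda/\lambda' .
$$
The mismatch between $\lambda'$ and $\lambda$ is compensated by moving $y$ to the left at speed $c$.

\subsection{Moving barriers}

\begin{lem}
\label{lem-barrier}
Let $T>0$ and $\beta(t)=\sigma_{a-ct}\,y$. There are constants $\eta_n=\eta_n(T)\to0$, not depending on $a$ or on the (deterministic) initial state, such that the following holds for all $t\le T$ and $w\in\R$.

(i) If $\lambda'>\lambda$, $\Delta(r,\lambda')\ge0$, $a\ge cT$ and $x^n(0)\le\beta(0)$, then $\E(x^n_w(t)-\beta_w(t))^+\le\eta_n$.

(ii) If $\lambda'<\lambda$, $a=cT$ and $x^n(0)\ge\beta(0)$, then $\E(\beta_w(t)-x^n_w(t))^+\le\eta_n$.
\end{lem}

{\em Proof.} Let $D=x^n-\beta$ in case (i), and $D=\beta-x^n$ in case (ii). Put
$$
M(t)=\sup_{s\le t}\,\sup_w\,\E\big(D^+_w(s)\big)^2 .
$$
Fix $t\le T$ and $w$. We may assume that $w\ge0\vee(a-ct)$, since otherwise $D_w(t)\le0$. Follow the level $v=v(s)=w+t-s$ for $s\in[0,t]$.

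Along this level, $x^n_v(s)$ changes only at arrivals, by at most $\bar d/n$ each time, and has drift $H^n_v(x^n(s))$. The barrier equals $\beta_v(s)=y_{v-a+cs}$. The argument of $y$ decreases at speed $1-c=\lambda/\lambda'$ and stays non-negative. So, by \eqref{eq-deriv}, $s\mapsto\beta_{v(s)}(s)$ is Lipschitz with derivative at most $\lambda h_v(\beta(s))$, and with equality in case (i).

In both cases, by \eqref{eq-approx} and \eqref{eq-onesided}, whenever $D_v(s)>0$ its drift is at most $\lambda\langle\sum_lD^+_{v-\xi_l}(s)\rangle+\epsilon_n$. Use the inequality $((u+\delta)^+)^2\le(u^+)^2+2u^+\delta+\delta^2$ at the arrivals, and apply the Cauchy--Schwarz inequality for fixed component sizes. This gives
$$
\frac{d}{ds}\,\E\big(D^+_{v(s)}(s)\big)^2\le2\lambda\bar d^2M(s)+2\epsilon_n+\lambda^n\bar d^2/n .
$$
Integrate over $[0,t]$, using $D^+(0)=0$, and take suprema. Gronwall's inequality yields
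$$
M(T)\le(2\epsilon_n+\lambda^n\bar d^2/n)\,T\,e^{2\lambda\bar d^2T},
$$
and we let $\eta_n$ be the square root of the right-hand side. $\Box$

\subsection{Lower bound}

\begin{lem}
\label{lem-lower}
If $\lambda'<\lambda$ and $\Delta(r,\lambda')<0$, then $\E(y_w-x^n_w(\infty))^+\to0$ for every $w\ge0$.
\end{lem}

{\em Proof.} Here $c<0$ and $y$ has bounded support. Choose $T$ so large that $\sigma_{cT}\,y$ vanishes on $[0,\infty)$. Then Lemma~\ref{lem-barrier}(ii) applies to the process started from the empty state, and $\beta(T)=y$. By Lemma~\ref{lem-loynes}, $x^n(\infty)$ stochastically dominates $x^n(T)$. $\Box$

\subsection{Upper bound}

\begin{lem}
\label{lem-upper}
If $\lambda'>\lambda$ and $\Delta(r,\lambda')>0$, then $\E(x^n_w(\infty)-y_w)^+\to0$ for every $w\ge0$.
\end{lem}

The intuition is as follows. Since $y_\infty>0$, every state lies below some shift of $y$, and the barrier then pushes the bulk of the workloads down at speed $c$. The barrier says nothing about the top fraction $y_\infty$ of the servers. These, however, receive too little work to resist the descent, by Lemma~\ref{lem-sol}(i). So their total workload has negative drift unless the barrier starts close to the origin.

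\medskip
{\em Proof.} Here $c\in(0,1]$ and $b=y_\infty>0$. For a state $x$ of the $n$-server system, put
$$
A(x)=\min\{w\ge0:x_w\le b\},\qquad U_\ell(x)=\int_\ell^\infty x_w\,dw,\qquad S(x)=\int_0^\infty(x_w\wedge b)\,dw .
$$
The function $S$ is non-decreasing in $x$, and
\begin{equation}
\label{eq-cvar}
S(x)\le b\ell+U_\ell(x)\ \mbox{ for all }\ell\ge0,\quad\mbox{with equality for }\ell=A(x).
\end{equation}
By Lemma~\ref{lem-sol}(i), we can fix $K\ge0$ with $\lambda'\av{\xi\,p_K(y)}\le1$, so that
\begin{equation}
\label{eq-K}
\lambda\av{\xi\,p_K(y)}\le1-c .
\end{equation}

{\em Step 1: a drift estimate.} We claim that, for every $T>0$ and every initial state $x^n(0)=x$,
\begin{equation}
\label{eq-drift}
\E S(x^n(T))-S(x)\le-b\,\big(A(x)\wedge cT\big)+R(T)+T\epsilon'_n ,
\end{equation}
where
$$
R(T)=b(K+\sqrt T)+T\lambda\av{\xi\,\big(1\wedge(\xi/\sqrt T)\big)},\qquad\epsilon'_n=\epsilon_n+\lambda\bar d\av{\xi}\eta_n(T).
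$$
Note that $\epsilon'_n\to0$ for fixed $T$, and that $R(T)/T\to0$ as $T\to\infty$ by dominated convergence.

Let $a=A(x)\vee cT$. Then $x\le\sigma_ay$, so Lemma~\ref{lem-barrier}(i) applies. For $u\in[0,\sqrt T]$, consider the moving level $\ell=\ell(t)=a-ct+K+u\ge0$, $t\le T$. Between arrivals, $U_\ell(x^n(t))$ decreases at rate $(1-c)x^n_\ell(t)$. Arrivals increase it at mean rate $\int_\ell^\infty H^n_w(x^n(t))\,dw$. Omitting the argument $t$, we obtain from \eqref{eq-approx} and \eqref{eq-tail} that
$$
\frac{d}{dt}\,\E U_\ell(x^n)\le\E\Big[-(1-c)x^n_\ell+\lambda\av{\xi\,x^n_{\ell-\xi}\,p_\ell(x^n)}\Big]+\epsilon_n .
$$
Since $p_\ell(\beta(t))\le p_K(y)$,
$$
x^n_{\ell-\xi}\,p_\ell(x^n)\le x^n_\ell\,p_K(y)+(x^n_{\ell-\xi}-x^n_\ell)+\big(p_\ell(x^n)-p_\ell(\beta(t))\big)^+ .
$$
By \eqref{eq-K}, the contribution of the first term is absorbed by $-(1-c)x^n_\ell$. For fixed component sizes, the last term has mean at most $\bar d\eta_n$, by \eqref{eq-p} and Lemma~\ref{lem-barrier}(i). Therefore
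$$
\frac{d}{dt}\,\E U_\ell(x^n)\le\lambda\,\E\av{\xi\,(x^n_{\ell-\xi}-x^n_\ell)}+\epsilon'_n .
$$
The average of $x^n_{\ell-\xi}-x^n_\ell$ over $u\in[0,\sqrt T]$ is at most $1\wedge(\xi/\sqrt T)$. Also, by \eqref{eq-cvar},
$$
U_{\ell(0)}(x)\le S(x)-bA(x),\qquad S(x^n(T))\le b\,(a-cT+K+\sqrt T)+U_{\ell(T)}(x^n(T)).
$$
Integrating over $t$, averaging over $u$, and using $a-cT-A(x)=-(A(x)\wedge cT)$, we obtain \eqref{eq-drift}.

\medskip
{\em Step 2: the stationary bound.} Start the process from the empty state. Then $\E S(x^n(t))$ is finite by Assumption~\ref{as-mean}, and non-decreasing in $t$ by Lemma~\ref{lem-loynes}. Applying \eqref{eq-drift} from time $t$ and taking expectations, we find that
$$
\pr\{A(x^n(t))>cT\}\le\frac{R(T)/T+\epsilon'_n}{bc}\qquad\mbox{for all }t\ge0 .
$$
On the complementary event, Lemma~\ref{lem-barrier}(i) applies from time $t$ with $a=cT$, and then $\beta(T)=y$. Hence
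$$
\E(x^n_w(t+T)-y_w)^+\le\eta_n+\frac{R(T)/T+\epsilon'_n}{bc} .
$$
By Lemma~\ref{lem-loynes} and monotone convergence, the left-hand side tends to $\E(x^n_w(\infty)-y_w)^+$ as $t\to\infty$. Now let $n\to\infty$, and then $T\to\infty$. $\Box$

\section{Proof of Theorem~\ref{thm-main}}
\label{sec-proof}

Take $\rho(\lambda)$, $x^{*,\lambda}$ and $\bar\lambda$ from Lemma~\ref{lem-rho}. That lemma gives statement (ii) of the theorem. We claim that, for all $\lambda\ge0$ and $w\ge0$,
\begin{equation}
\label{eq-final}
\E\,|x^n_w(\infty)-x^{*,\lambda}_w|\to0 .
\end{equation}

Consider first the lower bound, which is trivial if $\rho(\lambda)=0$. Otherwise $\lambda>0$, and we take $0\le r<\rho(\lambda)$. By Lemma~\ref{lem-rho}, $\Delta(r,\lambda')<0$ for all $\lambda'<\lambda$ close to $\lambda$. Apply Lemma~\ref{lem-lower}, and let $\lambda'\uparrow\lambda$ and then $r\uparrow\rho(\lambda)$. By the continuity of $X^{r,\lambda'}$ in its parameters, $\E(x^{*,\lambda}_w-x^n_w(\infty))^+\to0$.

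The upper bound is trivial if $\rho(\lambda)=1$. Otherwise take $r\in(\rho(\lambda),1)$, so that $\Delta(r,\lambda')>0$ for all $\lambda'>\lambda$ close to $\lambda$. Apply Lemma~\ref{lem-upper}, and let $\lambda'\downarrow\lambda$ and then $r\downarrow\rho(\lambda)$. This completes the proof of \eqref{eq-final}.

Convergence in probability at every $w$ implies convergence in probability in $\cx$, so $x^n(\infty)\Rightarrow x^{*,\lambda}$. An unstable system has $x^n_0(\infty)=1$. Hence, for $\lambda<\bar\lambda$, \eqref{eq-final} with $w=0$ also shows that the system is stable for all large $n$. This proves (i) and (iii).

Finally, the servers are exchangeable, so for any $w_1,\ldots,w_m$,
$$
\pr\{W^n_i(\infty)>w_i,\ i=1,\ldots,m\}=\E\prod_{i=1}^mx^n_{w_i}(\infty)+O(m^2/n)\longrightarrow\prod_{i=1}^mx^{*,\lambda}_{w_i},
$$
which is (iv). $\Box$

\begin{thebibliography}{9}

\bibitem{BN}
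H.~Berestycki and L.~Nirenberg.
On the method of moving planes and the sliding method.
{\em Bol. Soc. Brasil. Mat.}, 22:1--37, 1991.

\bibitem{FM}
P.~C. Fife and J.~B. McLeod.
The approach of solutions of nonlinear diffusion equations to travelling front solutions.
{\em Arch. Rational Mech. Anal.}, 65:335--361, 1977.

\bibitem{Gardner2017}
K.~Gardner, M.~Harchol-Balter, A.~Scheller-Wolf, M.~Velednitsky, and S.~Zbarsky.
Redundancy-d: The power of d choices for redundancy.
{\em Operations Research}, 65:1078--1094, 2017.

\bibitem{HBV2019}
T.~Hellemans, T.~Bodas, and B.~Van~Houdt.
Performance analysis of workload dependent load balancing policies.
{\em Proc. ACM Meas. Anal. Comput. Syst.}, 3(2), 2019.

\bibitem{Loynes}
R.~M. Loynes.
The stability of a queue with non-independent inter-arrival and service times.
{\em Proc. Cambridge Philos. Soc.}, 58:497--520, 1962.

\bibitem{RU}
R.~T. Rockafellar and S.~Uryasev.
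Optimization of conditional value-at-risk.
{\em Journal of Risk}, 2(3):21--41, 2000.

\bibitem{SnSt}
S.~Shneer and A.~L. Stolyar.
Large-scale parallel server system with multi-component jobs.
{\em Queueing Systems}, 98:21--48, 2021.

\bibitem{St2021}
A.~L. Stolyar.
Parallel server systems with cancel-on-completion redundancy.
{\em Stochastic Systems}, 2022. doi:10.1287/stsy.2022.0094; arXiv:2105.14143.

\bibitem{St2025}
A.~L. Stolyar.
Large-scale distributed synchronization systems, using a cancel-on-completion redundancy mechanism.
arXiv:2507.11779, 2025.

\end{thebibliography}

\end{document}
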